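\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\GDCH}{\mathrm{GDCH}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sym}{\mathrm{Sym}}
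\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[Small diagonals and Fano varieties of lines]{The small diagonal of a
cubic hypersurface and the Franchetta property for its Fano variety of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\emph{Mathematics Subject Classification:} 14C15, 14C25, 14C30, 14J70}
\thanks{\emph{Key words and phrases:} Chow ring, cubic hypersurface, Fano
variety of lines, small diagonal, Franchetta property.}

\begin{abstract}
A family of varieties has the Franchetta property if cycles coming from the
total space are detected, on each fiber, by their cohomology classes. Fu,
Laterveer and Vial proved this property for the Fano variety of lines on a
smooth cubic hypersurface and for its square, in every dimension. We give a
short, self-contained proof. The vanishing of one Chern class on the universal
line places the small diagonal of the cubic in the ideal generated by the
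hyperplane classes. This settles the first four powers of the cubic, and the
self-intersection formula carries the result over to the Fano variety.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Franchetta property}
Let $\ZZ\to B$ be a smooth projective morphism to a smooth complex variety and
let $Z$ be a closed fiber. A class in the rational Chow ring of $Z$ is
\emph{generically defined} if it lies in
\[
\GDCH^*(Z):=\mathrm{Im}\bigl(\CH^*(\ZZ)\to\CH^*(Z)\bigr).
\]
The \emph{Franchetta property} asks that this ring inject into cohomology for
every fiber. O'Grady \cite{OG} raised the question for K3 surfaces, and
Fu--Laterveer--Vial \cite{FLV1} extended it to hyper-K\"ahler varieties. The
purpose of this paper is to give a simple proof of the following theorem.

\begin{mainthm}[Fu--Laterveer--Vial {\cite[Theorems 1 and 5.2]{FLV}}]
\label{T:main}
Let $B\subset\PP\HH^0(\PP^{n+1},\OO(3))$ be the space of smooth cubic
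hypersurfaces of dimension $n$, and let $\FF\to B$ be the relative Fano variety
of lines.
\begin{enumerate}[(i)]
\item Both $\FF\to B$ and $\FF\times_B\FF\to B$ have the Franchetta property.
\item If $n\geq3$ and $F$ is a very general fiber, the cycle class map
identifies $\GDCH^*(F)$ and $\GDCH^*(F\times F)$ with the algebras of Hodge
classes of $F$ and $F\times F$, respectively.
\end{enumerate}
\end{mainthm}

\subsection{The small diagonal of a cubic hypersurface}
Our proof rests on a statement about a single cubic.

\begin{mainthm}\label{T:diag}
Let $X$ be a smooth cubic hypersurface of dimension $n\geq3$. The class
$\delta$ of the small diagonal lies in the ideal of $\CH^*(X^3)$ generated by
the hyperplane classes $h_1,h_2,h_3$ of the three factors.
\end{mainthm}

Theorem~\ref{T:diag} follows from the decomposition of $\delta$ found by Diaz
\cite{Diaz}. The point here is that it has a direct proof of less than a page,
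which uses only Chern classes and the projection formula. From it we deduce the
Franchetta property for $X^m$ with $m\leq4$, and then Theorem~\ref{T:main}. The
case $m=3$ also gives the following statement, which is derived in \cite{FLV}
from Theorem~\ref{T:main}.

\begin{maincor}[Diaz \cite{Diaz}, Fu--Laterveer--Vial \cite{FLV}]\label{C:MCK}
For every smooth cubic hypersurface, the Chow--K\"unneth decomposition defined
by the hyperplane class is multiplicative in the sense of Shen--Vial \cite{SV}.
\end{maincor}

\subsection{Relation to earlier work}
The proof of Theorem~\ref{T:main} in \cite{FLV} takes place on $F\times F$. It
starts from the generators of $\GDCH^*(F\times F)$ found in \cite{FLV1}. It
bounds the dimension of this ring by means of four relations involving the
incidence correspondence, taken from \cite{V08}, \cite{SV} and the appendix to
\cite{FLV1}. The bounds are then matched with a count of Hodge classes, based on
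the birational geometry of the Hilbert square $X^{[2]}$ described by
Galkin--Shinder \cite{GS} and Voisin~\cite{V17}.

A second proof can be assembled from the literature in three steps, and it is
the closest to ours. First, Diaz \cite{Diaz} decomposes the small diagonal, by
studying the tautological rings of $F$, $F\times X$ and $X^{[2]}\times X$ with
the help of \cite{GS} and of its motivic version due to Laterveer \cite{Lat}.
For this step one may also appeal to the preprint of Xu \cite{Xu}, which treats
all Fano and Calabi--Yau hypersurfaces through isogenous correspondences.
Second, the Franchetta property for $X^4$ is deduced from
Corollary~\ref{C:MCK} in \cite[Theorem~2]{FLV2}. Third, the motive of $F$ is, up
to a twist, a summand of that of $X^{[2]}$ by \cite{Lat}; see also
Belmans--Fu--Raedschelders~\cite{BFR}.

We keep this outline. The main simplification is in the first step, where the
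difficulty lies: it is replaced by the computation in \S\ref{S:diag}, which to
our knowledge is new. The second step is a streamlined form of the argument of
\cite{FLV2}. The third is reduced to the calculation of one normal bundle. As a
result, we need no relation on $F\times F$ or $F\times X$, no resolution of the
Galkin--Shinder map, and no description of the cohomology of $F$. Monodromy is
used only for part (ii) of Theorem~\ref{T:main}. None of the results mentioned
in this subsection is assumed below.

\subsection{Organization of the paper}
Section~\ref{S:gen} records two formal properties of generically defined
cycles. Theorem~\ref{T:diag} is proved in Section~\ref{S:diag}. The powers of
the cubic and Corollary~\ref{C:MCK} are treated in Section~\ref{S:powers}, and
Theorem~\ref{T:main} in Section~\ref{S:fano}.

\subsection{Notation and conventions}
The ground field is $\C$. Chow groups and singular cohomology have rational
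coefficients, and $\Hdg^*(Z)\subset\HH^*(Z)$ is the algebra of Hodge classes. We
use the standard formulas of intersection theory \cite{Ful}, and we often keep
the same name for a class or a bundle and its pull-backs.

Let $\PP^{n+1}=\PP(V)$ be the space of one-dimensional subspaces of $V$, set
$\bar B=\PP(\Sym^3V^\vee)$, and let $\XX\to B$ be the universal smooth cubic.
We write $X=\{f=0\}$ for a fiber, $h$ for its hyperplane class, and $\XX^m$ for
the $m$-th fiber power over $B$. On $\Gr(2,V)$ we have the tautological sequence
\[
0\to S\to V\otimes\OO\to Q\to0,\qquad g:=-c_1(S),\quad c:=c_2(S),
\]
where $Q$ has rank $n$. The Fano variety $F$ is the zero scheme of the section
of $\Sym^3S^\vee$ given by $f$. For $n\geq2$ the morphism $\FF\to B$ is smooth
and projective of relative dimension $2n-4$, and for $n\geq 3$ its fibers are
connected \cite{AK}. If $n\leq2$, then $F$ is finite or empty and
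Theorem~\ref{T:main} is obvious. \emph{Unless stated otherwise, we assume
$n\geq3$.}

\section{Generalities on generically defined cycles}\label{S:gen}

By a \emph{family} we mean a smooth projective $B$-scheme. The two parts of
Theorem~\ref{T:main} will be proved together, in the following form.

\begin{defn}[Property $(\star)$]
A family $\ZZ$ \emph{satisfies $(\star)$} if the cycle class map
$\GDCH^*(Z)\to\Hdg^*(Z)$ is injective for every fiber and surjective for a very
general fiber.
\end{defn}

A \emph{$B$-operation} is a composition of pull-backs and push-forwards along
$B$-morphisms of families, and of multiplications by cycle classes on families.
Such an operation commutes with restriction to fibers \cite[\S6.2, \S10.1]{Ful}.
It therefore preserves generically defined cycles. It also acts on the
cohomology of the fibers, compatibly with the cycle class map, and preserves
Hodge classes.

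\begin{lem}\label{L:formal}
Let $\ZZ$ be a family satisfying $(\star)$.
\begin{enumerate}[(i)]
\item \emph{(Retracts)} Let $\ZZ'$ be a family, with $B$-operations $u$ from
$\ZZ'$ to $\ZZ$ and $v$ from $\ZZ$ to $\ZZ'$. If $vu$ is the identity on
$\CH^*(Z')$ and $\HH^*(Z')$ for every fiber $Z'$, then $\ZZ'$ satisfies
$(\star)$.
\item \emph{(Blow-ups)} If $\WW\subset\ZZ$ is a closed subfamily of codimension
$r$ satisfying $(\star)$, then the blow-up of $\ZZ$ along $\WW$ satisfies
$(\star)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $\alpha\in\GDCH^*(Z')$ is homologically trivial, then $u\alpha=0$, so
$\alpha=vu\alpha=0$. If $\alpha$ is a Hodge class on a very general $Z'$, then
$u\alpha=[\beta]$ with $\beta\in\GDCH^*(Z)$, so $\alpha=[v\beta]$.

(ii) The blow-up formula holds for the total space and for the fiber
$\widetilde Z$, and is given by $B$-operations. Hence
$\GDCH^k(\widetilde Z)\simeq\GDCH^k(Z)\oplus\bigoplus_{i=1}^{r-1}\GDCH^{k-i}(W)$,
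compatibly with the same decomposition of $\Hdg^*(\widetilde Z)$.
\end{proof}

\section{The small diagonal}\label{S:diag}

Let $p:P=\PP(S|_F)\to F$ be the universal line and let $q:P\to X$ be the
evaluation map. On $P$ the bundle $S$ contains $\OO(-1)$, and the quotient has
first Chern class $h-g$. Thus
\begin{equation}\label{E:c}
c=h(g-h)\quad\text{in }\CH^2(P).
\end{equation}

\subsection{A relation on the Fano variety of lines}
The next lemma was stated by Diaz \cite{Diaz}; the case $n=4$ goes back to
Voisin \cite{V08}. In \cite[Lemma~5.7]{FLV} it is proved by comparing
equivalence relations on $F$ and computing in the Chow ring of the Grassmannian.
We obtain it from the tangent hyperplanes of $X$.

\begin{lem}\label{L:rel}
In $\CH^*(F)$, the class $g^{n-1}$ is divisible by $c$.
\end{lem}

\begin{proof}
Let $(\ell,[w])$ be a point of $P$. The linear form $df_w$ on $V$ depends
quadratically on $w$. It is non-zero because $X$ is smooth, and it vanishes on
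$S_\ell$ because $\ell\subset X$. So $df$ defines a surjection $Q\to\OO(2)$ on
$P$. Its kernel is a vector bundle of rank $n-1$, whose $n$-th Chern class is
zero:
\begin{equation}\label{E:chern}
\sum_{i=0}^n(-2h)^i\,c_{n-i}(Q)=0\quad\text{in }\CH^n(P).
\end{equation}
The total Chern class of $Q$ is $(1-g+c)^{-1}$. Modulo $c$, we therefore have
$c_k(Q)\equiv g^k$, and also $h^2\equiv gh$ by \eqref{E:c}. Thus \eqref{E:chern}
gives
\[
g^n+a\,g^{n-1}h\in c\cdot\CH^*(P),\qquad\text{where }
a=\sum_{i=1}^n(-2)^i=\tfrac23\bigl((-2)^n-1\bigr)\neq0.
\]
Now apply $p_*$, using $p_*1=0$ and $p_*h=1$.
\end{proof}

\begin{rmk}[Explicit form]
Since $p_*h^i=c_{i-1}(Q)$, the relation obtained is
\[
\sum_{i=1}^n(-2)^ic_{i-1}(Q)\,c_{n-i}(Q)=0 .
\]
It reads $3g^2=5c$ for $n=3$, and $5g^3=12gc$ for $n=4$.
\end{rmk}

\subsection{Proof of Theorem~\ref{T:diag}}
We work on the variety of triples of points on a line of $X$,
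\[
P_3:=P\times_FP\times_FP,\qquad
e:P_3\to X^3,\quad(\ell,x_1,x_2,x_3)\mapsto(x_1,x_2,x_3).
\]
Such triples already appear in the work of Voisin \cite{V12} and Fu \cite{Fu} on
small diagonals, and the class of the diagonal of $P\times_FP$ is used in
\cite{V17} and \cite{Diaz}.

The lines of $X$ through a given point are cut out in $\PP^n$ by three
equations, of degrees $1$, $2$ and $3$. As $n\geq3$, the map $q$ is surjective.
Its general fiber has dimension $n-3$ and embeds in $F$, where $g$ is ample.
Hence $q_*(g^{n-3})=d\,[X]$ for some $d>0$.

For $i=2,3$, the locus $\{x_1=x_i\}\subset P_3$ is the zero scheme of the
natural map $\OO(-h_i)\to S/\OO(-h_1)$, so its class is $h_1+h_i-g$. These two
divisors meet transversally along the diagonal copy of $P$, on which $e$ is $q$
followed by the diagonal embedding $X\to X^3$. Therefore
\begin{equation}\label{E:delta}
d\,\delta=e_*\bigl(g^{n-3}(h_1+h_2-g)(h_1+h_3-g)\bigr).
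\end{equation}
Modulo the ideal $(h_1,h_2,h_3)$ of $\CH^*(P_3)$, the class in parentheses is
$g^{n-1}$. By Lemma~\ref{L:rel} and \eqref{E:c}, this is a multiple of
$c=h_1(g-h_1)$. So the class in parentheses lies in $(h_1,h_2,h_3)$, and the
theorem follows from the projection formula.\qed

\section{Powers of cubic hypersurfaces}\label{S:powers}

\subsection{Statement of the result}
The aim of this section is to deduce the following from Theorem~\ref{T:diag}.

\begin{prop}\label{P:powers}
The family $\XX^m$ satisfies $(\star)$ for $0\leq m\leq4$.
\end{prop}

The injectivity statement is \cite[Theorem~2]{FLV2}. As in that paper, we find
generators by the stratification method of \cite{FLV1}, and then reduce to
products of primitive diagonals, following an idea of Yin \cite{Yin}.

\subsection{Generators}
For a partition $\sigma$ of the set $\{1,\dots,m\}$, let $\Delta_\sigma$ be the
class of the locus in $X^m$ where $x_i=x_j$ whenever $i$ and $j$ lie in the same
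block.

\begin{lem}\label{L:gen}
For $m\leq4$, the space $\GDCH^*(X^m)$ is spanned by the products of the
classes $\Delta_\sigma$ with monomials in $h_1,\dots,h_m$.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. Let
$U\subset(\PP^{n+1})^m$ be the open set of tuples of distinct points. Such a
tuple imposes independent conditions on cubics: since $m\leq4$, there is a
product of three linear forms which is non-zero at any prescribed point of the
tuple and vanishes at the others. Hence
\[
\{(x_1,\dots,x_m,f)\in U\times\bar B:\ f(x_1)=\dots=f(x_m)=0\}
\]
is a projective bundle over $U$. Its Chow ring is generated by the $h_i$ and the
hyperplane class $t$ of $\bar B$, and it contains the complement of the
diagonals in $\XX^m$ as an open subset. By the localization sequence, every
class on $\XX^m$ is a polynomial in $t,h_1,\dots,h_m$ plus a sum of
push-forwards along the diagonal embeddings $\XX^{m-1}\to\XX^m$. Restrict to a
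fiber, where $t$ vanishes, and apply the induction hypothesis.
\end{proof}

\subsection{Primitive parts}
Consider the generically defined correspondences
\[
\tau_i:=\tfrac13\,h^{n-i}\times h^i\quad(0\leq i\leq n),\qquad
\pi:=\Delta_X-\tau_0-\dots-\tau_n .
\]
Since $\deg h^n=3$, they are mutually orthogonal projectors, with ${}^t\pi=\pi$
and $\pi_*h^j=0$ for all $j\geq0$. By the Lefschetz hyperplane theorem, $\pi$
projects $\HH^*(X)$ onto the primitive cohomology
$H:=\HH^n_{\mathrm{prim}}(X)$. Up to sign, $[\pi]\in H\otimes H$ is the tensor
dual to the intersection form of $H$, which is non-degenerate and
$(-1)^n$-symmetric. Recall \cite[Chapter~1]{Huy} that
\[
\dim H=\tfrac13\bigl(2^{n+2}+2(-1)^n\bigr)\geq10 .
\]

The excess intersection formula \cite[Theorem~6.3]{Ful} gives
\[
3\,\Delta_{X*}h=\Delta_{\PP^{n+1}}|_{X\times X}=\sum_{i+j=n+1}h^i\times h^j ,
\]
and so $\pi\circ(\Delta_{X*}h)=0$. The correspondence $\Delta_{X*}h$ acts as
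multiplication by $h$. Consequently
\begin{equation}\label{E:kill}
(\pi^{\otimes m})_*\ \text{ vanishes on the ideal }\
(h_1,\dots,h_m)\subset\CH^*(X^m).
\end{equation}

Set $A_m:=(\pi^{\otimes m})_*\GDCH^*(X^m)$, a subspace of $\GDCH^*(X^m)$. A
\emph{pairing} is a partition $\sigma$ all of whose blocks have two elements;
for a pairing we put $\pi_\sigma:=\prod_{\{i,j\}\in\sigma}\pr_{ij}^*\pi$. For
$m=0,1,2,3,4$ the number of pairings is $1,0,1,0,3$.

\begin{lem}\label{L:inj}
For $m\leq4$, the classes $\pi_\sigma$ form a basis of $A_m$, and the cycle
class map $A_m\to H^{\otimes m}$ is injective.
\end{lem}

\begin{proof}
By Lemma~\ref{L:gen} and \eqref{E:kill}, the classes
$(\pi^{\otimes m})_*\Delta_\sigma$ span $A_m$. If $\sigma$ has a block with one
element, this class is zero because $\pi_*[X]=0$. If a block contains three
indices $i,j,k$, then $\Delta_\sigma$ is divisible by $\pr_{ijk}^*\delta$, and
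the class is zero by Theorem~\ref{T:diag} and \eqref{E:kill}. Otherwise $\sigma$
is a pairing, and the class is $\pi_\sigma$ because
$(\pi\otimes\pi)_*\Delta_X=\pi\circ{}^t\pi=\pi$.

It remains to see that the $[\pi_\sigma]$ are linearly independent, which is
clear unless $m=4$. View $[\pi]$ as a non-degenerate bilinear form on
$H_\C^\vee$, and the $[\pi_\sigma]$ as $4$-linear forms. As $\dim H\geq4$, we can
choose two mutually orthogonal hyperbolic pairs in $H_\C^\vee$. Given $\sigma$,
insert one pair in the slots of its first block and the other pair in the slots
of its second block. Then $[\pi_\sigma]$ takes the value $\pm1$, and the two
other forms take the value $0$.
\end{proof}

The next lemma is needed only for part (ii) of Theorem~\ref{T:main}.

\begin{lem}\label{L:surj}
If $X$ is very general and $m\leq4$, the $[\pi_\sigma]$ span the space of Hodge
classes in $H^{\otimes m}$.
\end{lem}

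\begin{proof}
We combine three classical facts. At a very general point of $B$, a Hodge class
in $H^{\otimes m}$ is fixed by a subgroup of finite index of the monodromy group
\cite[Proposition~7.5]{D72}. For cubics of dimension $n\geq3$, the identity
component of the Zariski closure of the monodromy group is $\mathrm{SO}(H)$ if
$n$ is even and $\mathrm{Sp}(H)$ if $n$ is odd; see \cite[\S4.4]{D80} and
\cite{Beau}. Finally, for $m<\dim H$, the invariants of either group in
$H^{\otimes m}$ are spanned by the products of copies of the dual form indexed
by pairings \cite[Chapters II and VI]{Weyl}. Up to sign, these products are the
$[\pi_\sigma]$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:powers}}
Expand the identity correspondence of $X^m$ as
$(\pi+\tau_0+\dots+\tau_n)^{\otimes m}$. For $\alpha$ in $\CH^*(X^m)$ or in
$\HH^*(X^m)$, we get
\[
\alpha=\sum_{I,a}\pr_I^*(\alpha_{I,a})\prod_{j\notin I}h_j^{a_j},\qquad
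\alpha_{I,a}:=3^{|I|-m}\,(\pi^{\otimes|I|})_*\,
\pr_{I*}\Bigl(\alpha\prod_{j\notin I}h_j^{n-a_j}\Bigr).
\]
Here $I$ runs over the subsets of $\{1,\dots,m\}$, and $0\leq a_j\leq n$ for
$j\notin I$. Each map $\alpha\mapsto\alpha_{I,a}$ is a $B$-operation. If $\alpha$
is generically defined and homologically trivial, then $\alpha_{I,a}$ is a
homologically trivial element of $A_{|I|}$. It is zero by Lemma~\ref{L:inj}, so
$\alpha=0$. If $X$ is very general and $\alpha$ is a Hodge class, then
$\alpha_{I,a}$ is a Hodge class in $H^{\otimes|I|}$. It comes from $A_{|I|}$ by
Lemma~\ref{L:surj}, so $\alpha$ comes from $\GDCH^*(X^m)$.\qed

\subsection{Proof of Corollary~\ref{C:MCK}}
The decomposition in question has projectors $\pi^{2i}=\tau_i$ for $2i\neq n$
and $\pi^n=\Delta_X-\sum_{2i\neq n}\tau_i$, the others being zero.
Multiplicativity means that $\pi^k\circ\delta\circ(\pi^i\otimes\pi^j)=0$ in
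$\CH^{2n}(X^3)$ whenever $k\neq i+j$. These cycles are generically defined, and
they are homologically trivial because the cup product is graded. For $n\geq3$
they vanish by Proposition~\ref{P:powers}. For $n=2$, the surface $X$ is a
blow-up of $\PP^2$, so all of $\CH^*(X^3)$ injects into cohomology. For $n=1$,
we have the canonical decomposition of an elliptic curve with origin at a flex,
which is multiplicative \cite{Kun}.\qed

\section{Fano varieties of lines}\label{S:fano}

\subsection{Pairs of points on a line}
The blow-up of $\PP^{n+1}\times\PP^{n+1}$ along the diagonal is the variety of
triples $(\ell,x_1,x_2)$, where $\ell$ is a line in $\PP^{n+1}$ and
$x_1,x_2\in\ell$. The strict transform $Y$ of $X\times X$ is the blow-up of
$X\times X$ along its diagonal. It contains $P_2:=P\times_FP$, because the locus
$x_1\neq x_2$ is dense in the smooth variety $P_2$. We thus have morphisms
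\[
F\xleftarrow{\ \rho\ }P_2\xrightarrow{\ j\ }Y,
\]
where $\rho$ has fibers $\ell\times\ell$ and $j$ is a closed embedding of
codimension $2$. The same construction applies over $B$, with $Y$ replaced by
the blow-up $\YY$ of $\XX^2$ along the diagonal.

The following lemma is the version for ordered pairs of a normal bundle
computation in \cite[\S4]{BFR}. The splitting that we deduce from it is of the
kind familiar for standard flips; compare \cite{Jiang}.

\begin{lem}\label{L:normal}
The normal bundle $N$ of $j$ satisfies $\rho_*c_2(N)=2\,[F]$.
\end{lem}

\begin{proof}
On $Y$, let $K_i\subset S^\vee$ be the line bundle of linear forms on $\ell$
that vanish at $x_i$. Multiplication of forms makes
$E:=S^\vee\otimes K_1\otimes K_2$ a subbundle of rank $2$ of $\Sym^3S^\vee$.
Where $x_1\neq x_2$, its fiber consists of the cubic forms on $\ell$ vanishing at
$x_1$ and $x_2$. The section $f|_\ell$ of $\Sym^3S^\vee$ therefore lies in $E$
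over a dense open subset of $Y$, and hence everywhere. Its zero scheme is the
inverse image of $F$ under $Y\to\Gr(2,V)$, which is $P_2$. Since $P_2$ has
codimension $2$, we get $N\simeq E|_{P_2}$.

On a fiber $\ell\times\ell$ of $\rho$, the bundle $S$ is trivial, while
$K_1\simeq\OO(-1,0)$ and $K_2\simeq\OO(0,-1)$. So $N$ restricts to
$\OO(-1,-1)^{\oplus2}$, whose second Chern class has degree $2$.
\end{proof}

\begin{cor}\label{C:transfer}
Let $\TT$ be a family. If $\XX\times_B\TT$ and $\XX^2\times_B\TT$ satisfy
$(\star)$, then so does $\FF\times_B\TT$.
\end{cor}

\begin{proof}
The family $\YY\times_B\TT$ satisfies $(\star)$ by Lemma~\ref{L:formal}(ii).
Write $\rho$ and $j$ also for $\rho\times\id_T$ and $j\times\id_T$. For $\alpha$
in $\CH^*(F\times T)$ or in $\HH^*(F\times T)$, the self-intersection formula
and Lemma~\ref{L:normal} give
\[
\rho_*j^*j_*\rho^*\alpha=\rho_*\bigl(c_2(N)\cdot\rho^*\alpha\bigr)=2\alpha .
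\]
Now apply Lemma~\ref{L:formal}(i) with $u=j_*\rho^*$ and $v=\frac12\rho_*j^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
By Proposition~\ref{P:powers}, Corollary~\ref{C:transfer} applies to $\TT=B$,
$\XX$ and $\XX^2$. Hence $\FF$, $\FF\times_B\XX$ and $\FF\times_B\XX^2$ satisfy
$(\star)$. The last two cases are the hypotheses of Corollary~\ref{C:transfer}
for $\TT=\FF$, so $\FF\times_B\FF$ satisfies $(\star)$ as well.\qed

\end{document}
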